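\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{\bar{\mathbb Q}_\ell}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\FF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathrm H}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Gmk}{\GG_{m,\bar k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The local Katz-Radon transform as a Gauss sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Rojas-Le\'on showed that the local Katz-Radon transform of an $\ell$-adic representation with a single slope is its twist by an explicit tame character. We give a direct proof, in which one change of variable reduces the convolution to a Gauss sum. The proof treats all representations of a given slope at once and yields an isomorphism of functors, which answers a question left open in his article.
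\end{abstract}

\maketitle

\section{Introduction}

The effect of middle convolution with a Kummer sheaf $\LL_\chi$ on the local monodromy at $0$ of an $\ell$-adic sheaf is described by a functor $\rho_\chi$, the local Katz-Radon transform. N. Katz introduced it in \cite[3.4.1]{rls} and asked for a simple description of it. For $\mathcal D$-modules the answer was found by D. Arinkin \cite[Theorem C]{arinkin}. For $\ell$-adic representations it is due to A. Rojas-Le\'on \cite[Theorem 2.2]{rl}: if $\FF$ has a single slope $a>0$, then
$$
\rho_\chi(\FF)\cong\FF\otimes\LL_\chi^{\otimes(a+1)}.
$$

Many cases of this formula also follow from the computations of local Fourier transforms by L. Fu \cite{fu} and by A. Abbes and T. Saito \cite{as-fourier}, but the only earlier general proof that we know is the one in \cite{rl}. That proof is indirect. A global Euler characteristic computation shows that $\rho_\chi(\FF)\otimes\GGG$ and $\FF\otimes\GGG$ have the same Swan conductor for every $\GGG$. Testing against $\GGG$ of small slope shows that, for irreducible $\FF$, $\rho_\chi(\FF)$ is some tame twist of $\FF$. A global determinant gives a power of the twisting character, and the structure theorems for irreducible and for indecomposable representations complete the argument.

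Here we replace all of these steps by a construction of the isomorphism. The idea is to substitute $x=t-t^{a+1}z$ in the convolution. At this scale $\FF(x)$ becomes $\FF(t)$ times non-trivial additive characters of $z$ so, symbolically,
$$
\int\FF(x)\chi(t-x)\,dx\ \sim\ \FF(t)\,\chi(t^{a+1})\int\psi(\lambda z)\chi(z)\,dz,
$$
and the last integral is a Gauss sum. In section \ref{proof} this calculation becomes an injection of $\FF\otimes\LL_\chi^{\otimes(a+1)}$ into $\rho_\chi(\FF)$, and both have the same dimension. Besides Katz's description of $\rho_\chi$ as a convolution, from which \cite{rl} also starts, the ingredients are the classical description of the ramification groups, proper base change and the cohomology of a Gauss sum. The construction is functorial, so it also answers the question at the end of \cite[Section 2]{rl}.

Studying a sheaf by rescaling around the diagonal is an idea of Abbes and Saito. Lemma \ref{reduction} below is a form of the perfect residue field case of their isogeny conjecture, established in \cite{as-micro}; we prove it from scratch. Lemma \ref{specialization} is an elementary case of a well known injectivity of specialization maps (compare \cite{semicont}), and is also proved here. Tame twists coming from the radius of a disc appear in a similar way in the cohomology of hyperelliptic curves \cite{ddmm}. Our contribution is the observation that these two lemmas compute $\rho_\chi$.

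\section{The Katz-Radon transform}

Let $k$ be a finite field of characteristic $p$, with algebraic closure $\bar k$, let $\ell\neq p$ be a prime and let $\psi:k\to\QQ^\ast$ be a non-trivial additive character. We write $I_0$, $I_\infty$ for the inertia groups of $\PP^1_{\bar k}$ at $0$ and $\infty$, and $\RR_0$, $\RR_\infty$ for their categories of continuous $\ell$-adic representations. The local monodromies of a sheaf $\FF$ at these points are $\FF_{(0)}$ and $\FF_{(\infty)}$.

Let $I_0^{(r)}$ be the ramification groups in the upper numbering. An $I_0$-module has the \emph{single slope} $a>0$ if $I_0^{(r)}$ acts trivially on it for all $r>a$ and $I_0^{(a)}$ fixes no non-zero element \cite[1.1]{gkm}. The representations with this property form a full subcategory $\RR_0^a$ of $\RR_0$. Every representation is functorially the direct sum of a tame one and of its \emph{wild part}, whose slopes are positive.

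We denote by $\LL_\psi$ the Artin-Schreier sheaf on $\AAA^1_{\bar k}$, by $\LL_\chi$ the Kummer sheaf on $\Gmk$ given by a multiplicative character $\chi$ of a finite extension of $k$, and by $\LL_{\psi(f)}$, $\LL_{\chi(f)}$ their pull-backs by a function $f$. Kummer sheaves are identified with the tame characters of finite order of $I_0$, or of $I_\infty$. Laumon's local Fourier transform $\FT^\psi_{(0,\infty)}$ is an equivalence between $\RR_0$ and the category of representations of $I_\infty$ with slopes $<1$ \cite[2.4.3]{laumon}.

\begin{defn}
The local \emph{Katz-Radon transform} attached to $\LL_\chi$ is the functor $\rho_\chi:\RR_0\to\RR_0$,
$$
\rho_\chi(\FF)=(\FT^{\psi}_{(0,\infty)})^{-1}(\LL_{\bar\chi}\otimes\FT^\psi_{(0,\infty)}\FF).
$$
\end{defn}

For a sheaf $\FF$ on $\Gmk$ put $\FF\ast\LL_\chi=\mathrm R^1\mathrm{add}_!(\FF\boxtimes\LL_\chi)$, where $\mathrm{add}:\Gmk^2\to\AAA^1_{\bar k}$ is the sum. We will use three standard facts, which are also the starting point of \cite{rl}.
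\begin{itemize}
\item[(A)] Every $\FF\in\RR_0$ extends, functorially, to a smooth sheaf on $\Gmk$ which is tame at infinity \cite[Theorem 1.5.6]{ltg}. The extension is again denoted by $\FF$.
\item[(B)] The functor $\rho_\chi$ preserves dimensions and slopes \cite[3.4.1]{rls}.
\item[(C)] For $\FF\in\RR_0^a$ with $a>0$, $\rho_\chi(\FF)$ is the wild part of $(\FF\ast\LL_\chi)_{(0)}$ \cite[3.4.3]{rls}.
\end{itemize}
We recall why (C) holds, in order to see that it is functorial. By stationary phase \cite[2.3, 2.4]{laumon}, the part with slopes $<1$ at infinity of a global Fourier transform is obtained, functorially, by applying $\FT^\psi_{(0,\infty)}$ to the vanishing cycles at $0$. On $\Gmk$, the Fourier transform of $\FF\ast\LL_\chi$ is that of $\FF$ tensored with $\LL_{\bar\chi}$. So $\rho_\chi(\FF)$ is the space of vanishing cycles of $\FF\ast\LL_\chi$ at $0$, that is, the quotient of $(\FF\ast\LL_\chi)_{(0)}$ by the image of the stalk at $0$. That image is a trivial representation, and the quotient has slope $a$ by (B).

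Our goal is the following result. Apart from the functoriality, it is \cite[Theorem 2.2]{rl}.

\begin{thm}\label{main}
Let $a=c/d$, with $c$ and $d$ coprime positive integers, and let $\LL_\eta$ be any tame character of $I_0$ satisfying $\LL_\eta^{\otimes d}=\LL_\chi^{\otimes(c+d)}$. For $\FF\in\RR_0^a$ there is an isomorphism, functorial in $\FF$,
$$
\rho_\chi(\FF)\cong\FF\otimes\LL_\eta.
$$
\end{thm}

\section{Proof of the main theorem}\label{proof}

Let $K$ be the fraction field of the henselization of $\bar k[t]_{(t)}$ and $\bar K$ an algebraic closure, so that $I_0=\Aut(\bar K/K)$. The valuation ring $R$ of $\bar K$ is strictly henselian, with residue field $\bar k$. If $\FF$ is a sheaf on $\Gmk$, with coordinate $x$, then $\FF_{(0)}$ is its stalk at the $\bar K$-point $x=t$, and proper base change gives
\begin{equation}\label{stalk}
(\FF\ast\LL_\chi)_{(0)}=\HH^1_c(\GG_{m,\bar K}-\{t\},\FF\otimes\LL_{\chi(t-x)}).
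\end{equation}

Choose $s\in R$ with $s^d=t$ and put $J=\Aut(\bar K/K(s))$ (we allow $p\mid d$). Define a new coordinate $z$ and an $R$-scheme $U$ by
$$
x=t(1-s^cz),\qquad U=\Spec R[z,(1-s^cz)^{-1}]\subset\PP^1_R.
$$
The generic fibre of $U$ is $\GG_{m,\bar K}$, with coordinate $x$, and its special fibre is $\AAA^1_{\bar k}$, with coordinate $z$. Let $I_0$ act on $\bar K(x)$ fixing $x$. An element which multiplies $s$ by $\zeta\in\mu_d(\bar k)$ multiplies $z$ by $\zeta^{-c}$. So $I_0$ acts on $U$ and on $\PP^1_R$ and, since $c$ is prime to $d$,
\begin{equation}\label{homothety}
\text{$I_0$ acts on the special fibre by homotheties, with kernel $J$.}
\end{equation}

Let $X$ be a smooth $R$-scheme and $g:X_{\bar K}\to X$ the inclusion. The strict localizations of $X$ are normal, so their generic fibres are non-empty and connected. Hence $\GGG=g_\ast g^\ast\GGG$ for every locally constant sheaf $\GGG$ on $X$. In particular, a sheaf on $X_{\bar K}$ has at most one locally constant extension to $X$, namely its direct image. This extension is functorial, inherits group actions, and exists as soon as it exists \'etale locally.

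We first work with finite coefficients. Let $\Lambda$ be the ring of integers of a finite extension of $\mathbb Q_\ell$ containing the values of $\psi$, $\chi$ and $\eta$, and regard $\LL_\psi$, $\LL_\chi$ and $\LL_\eta$ as defined over $\Lambda$. A \emph{finite local system} is a locally constant sheaf of $\Lambda$-modules of finite cardinality.

\begin{lem}\label{reduction}
Let $\FF$ be a finite local system on $\Gmk$ with the single slope $a$ at $0$. Its pull-back to $\GG_{m,\bar K}$ extends to a finite local system on $U$, whose restriction to the special fibre has the form
\begin{equation}\label{decomposition}
\bigoplus_{\lambda\in\bar k^\ast}M_\lambda\otimes\LL_{\psi(\lambda z)}
\end{equation}
for some finite $\Lambda$-modules $M_\lambda$, almost all zero.
\end{lem}

\begin{proof}
We rescale the cover that trivializes $\FF$. Assume $\FF\neq0$, and let $C$ be the normalization of $\AAA^1_{\bar k}$ in the Galois cover of $\Gmk$ whose group is the monodromy group of $\FF$. Lift $t\in\AAA^1(R)$ to $\xi\in C(R)$, with reduction $o\in C(\bar k)$. The stabilizer $G$ of $o$ is the image of $I_0$ in $\Aut(\FF_{(0)})$; let $e$ be its order. Choose a uniformizer $y$ at $o$, and shrink $C$ to a $G$-stable affine neighbourhood of $o$ on which $y$ is regular, \'etale and has no other zero. Put $\pi=y(\xi)$, so that $t/\pi^e\in R^\ast$.

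By hypothesis, the last non-trivial ramification group of $G$ is $N=G^a$. Let $b\geq1$ be its last index in the lower numbering. For $\sigma\in G$ write
$$
n_\sigma=\min(\ord_o(\sigma^\ast y-y),\,b+1),\qquad \sigma^\ast y-y=y^{n_\sigma}h_\sigma.
$$
Then $n_\sigma=b+1$ for $\sigma\in N$, whereas $n_\sigma\leq b$ and $h_\sigma(o)\neq0$ for $\sigma\notin N$. The map $\sigma\mapsto h_\sigma(o)$ embeds $N$ in the additive group $\bar k$ \cite[IV, Proposition 7]{serre}, and the relation between the two numberings \cite[IV, \S3, Lemma 3]{serre} reads
\begin{equation}\label{herbrand}
\sum_{\sigma\in G}n_\sigma=e(a+1).
\end{equation}

In the local ring of $C_R$ at the point $o$ of its special fibre we have
\begin{equation}\label{product}
t-x=u\prod_{\sigma\in G}(y-y(\sigma\xi)),\qquad u\text{ a unit}.
\end{equation}
Indeed, the factors cut out the $e$ distinct sections $\sigma\xi$, on which $t-x$ vanishes, so their product divides $t-x$. The quotient is a unit because, on the special fibre, both $t-x$ and the product vanish to order $e$ at $o$.

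Let $V\subset C\times\AAA^1_R$ be defined by $y=\pi+\pi^{b+1}w$, where $w$ is the coordinate of $\AAA^1_R$. It is \'etale over $\AAA^1_R$, with generic fibre $C_{\bar K}$ and special fibre $\{o\}\times\AAA^1_{\bar k}$. On $V$ we have
$$
y-y(\sigma\xi)=\pi^{n_\sigma}\bigl(\pi^{b+1-n_\sigma}w-h_\sigma(\xi)\bigr),
$$
and by \eqref{herbrand} the product of the $\pi^{n_\sigma}$ is a unit times $s^{c+d}$. So \eqref{product} shows that $z=(t-x)/s^{c+d}$ is regular on $V$, and that on the special fibre
\begin{equation}\label{isogeny}
z=\gamma\prod_{\sigma\in N}(w-h_\sigma(o)),\qquad\gamma\in\bar k^\ast.
\end{equation}
This is a separable additive polynomial in $w$. Thus $z:z^{-1}(U)\to U$ is a map of smooth $R$-schemes which is \'etale on both fibres, hence \'etale, and its image contains the special fibre. Since $\FF$ becomes constant on the generic fibre of $z^{-1}(U)$, it extends to $U$.

The action of $N$ on $C_{\bar K}$ extends to $V$ by $\sigma^\ast w=w+(1+\pi^bw)^{b+1}h_\sigma$, which on the special fibre is translation by $h_\sigma(o)$. So \eqref{isogeny} is an $N$-torsor, and the extension of $\FF$ restricts on the special fibre to the sheaf attached to this torsor and to the $N$-module $\FF_{(0)}$. As $\Lambda$ contains $1/p$ and the $p$-th roots of unity, this module is a direct sum of eigenspaces for characters of $N$, all non-trivial by the slope hypothesis. The quotient of \eqref{isogeny} by the kernel of such a character is an \'etale isogeny $\GG_a\to\GG_a$ of degree $p$. After scaling the coordinate $v$ of its source, it reads $v^p-v=\mu z$ with $\mu\neq0$. The character therefore gives a sheaf $\LL_{\psi(\lambda z)}$ with $\lambda\neq0$.
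\end{proof}

Let $U^\circ=U-\{z=0\}$. Its fibres are $\GG_{m,\bar K}-\{t\}$ and $\Gmk$.

\begin{lem}\label{specialization}
For every finite local system $\GGG$ on $U^\circ$, the specialization map
$$
\HH^1_c(\Gmk,\GGG)\to\HH^1_c(\GG_{m,\bar K}-\{t\},\GGG)
$$
is injective.
\end{lem}

\begin{proof}
Let $j:U^\circ\to\PP^1_R$ and $g:\PP^1_{\bar K}\to\PP^1_R$ be the inclusions. By proper base change the source is $\HH^1(\PP^1_R,j_!\GGG)$, and the map is restriction to the generic fibre. By the Leray spectral sequence for $g$, it is injective provided that $j_!\GGG=g_\ast g^\ast j_!\GGG$.

We know this equality on $U^\circ$ and on the generic fibre, which leaves the points $0$ and $\infty$ of the special fibre. At either one, the stalk of the right hand side is the module of sections of $j_!\GGG$ on the generic fibre of the strict localization. That scheme is connected and has a point outside $U^\circ$, given by $z=0$ or $z=\infty$. A section of $j_!\GGG$ has open and closed support, so the stalk is zero, as required.
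\end{proof}

\begin{prop}\label{injection}
For $\FF$ as in lemma \ref{reduction} there is an $I_0$-equivariant injection, functorial in $\FF$,
$$
\FF_{(0)}\otimes\LL_\eta\hookrightarrow(\FF\ast\LL_\chi)_{(0)}.
$$
\end{prop}

\begin{proof}
Since $t-x=s^{c+d}z$, over $K(s)$ we have
\begin{equation}\label{kummer}
\LL_{\chi(t-x)}\cong\LL_{\chi(s)}^{\otimes(c+d)}\otimes\LL_{\chi(z)}\cong\LL_{\eta(s)}^{\otimes d}\otimes\LL_{\chi(z)}\cong\LL_{\eta(t)}\otimes\LL_{\chi(z)}.
\end{equation}
Over $\bar K$ the factor $\LL_{\eta(t)}$ is constant, and $J$ acts on it by the character $\LL_\eta$. So both factors of $\FF\otimes\LL_{\chi(t-x)}$ extend to $U^\circ$, and their product is an $I_0$-equivariant finite local system $\GGG$. By \eqref{stalk} and lemma \ref{specialization}, $W=\HH^1_c(\Gmk,\GGG)$ injects equivariantly into $(\FF\ast\LL_\chi)_{(0)}$. It remains to identify $W$ with $\FF_{(0)}\otimes\LL_\eta$.

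There are no non-zero maps between summands of the form \eqref{decomposition} with different $\lambda$, so that decomposition is functorial. By \eqref{homothety}, $I_0$ permutes its summands through a free action of $I_0/J$ on the index set $\bar k^\ast$. The group $J$ acts on each summand by automorphisms of sheaves, that is, through an action on $M_\lambda$. The section $z=0$ of $U$ is $I_0$-stable and has generic point $x=t$, and the extension of $\FF$ is constant along it because $R$ is strictly henselian. So the stalk of \eqref{decomposition} at $z=0$ is $\FF_{(0)}$ as an $I_0$-module. Taking on one hand this stalk, and on the other hand cohomology, we get
$$
\FF_{(0)}\otimes\LL_\eta=\bigoplus_{\lambda\in\bar k^\ast}M_\lambda\otimes\LL_\eta,\qquad W=\bigoplus_{\lambda\in\bar k^\ast}W_\lambda,
$$
where $I_0$ permutes the summands on both sides in the same way and, by \eqref{kummer},
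$$
W_\lambda=\HH^1_c(\Gmk,(M_\lambda\otimes\LL_\eta)\otimes\LL_{\psi(\lambda z)}\otimes\LL_{\chi(z)})
$$
with $J$ acting only on the constant factor $M_\lambda\otimes\LL_\eta$.

For $\lambda\neq0$, the Gauss sum complex $\mathrm R\Gamma_c(\Gmk,\LL_{\psi(\lambda z)}\otimes\LL_{\chi(z)})$ is a free $\Lambda$-module of rank one placed in degree $1$. This can be checked modulo the maximal ideal of $\Lambda$. There the sheaf has rank one, is tame at $0$ and has Swan conductor $1$ at infinity, so $\HH^0_c=\HH^2_c=0$ and the Euler characteristic is $-1$. Fix once and for all a basis of each of these modules, and a set $\Sigma$ of representatives for the orbits of $I_0/J$ on $\bar k^\ast$. Then $W_\lambda\cong M_\lambda\otimes\LL_\eta$ as $J$-modules, and therefore
$$
W\cong\bigoplus_{\lambda\in\Sigma}\Ind_J^{I_0}(M_\lambda\otimes\LL_\eta)\cong\FF_{(0)}\otimes\LL_\eta.
$$
The choices of $s$, of the isomorphism \eqref{kummer}, of the bases and of $\Sigma$ do not involve $\FF$, so this isomorphism is functorial.
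\end{proof}

\begin{proof}[{\bf Proof of theorem \ref{main}}]
Extend $\FF$ to $\Gmk$ by (A), and choose a lattice $\FF^\circ$ in it over the ring of integers $\mathcal O_E\supseteq\Lambda$ of a finite extension $E$ of $\mathbb Q_\ell$. Since $I_0^{(a)}$ is a pro-$p$ group, taking its invariants is exact, so every $\FF^\circ/\ell^n\FF^\circ$ has the single slope $a$ at $0$. By functoriality, the injections of proposition \ref{injection} for these sheaves are $\mathcal O_E$-linear and compatible as $n$ varies. Taking the inverse limit and tensoring with $\QQ$ gives an injection
$$
\FF\otimes\LL_\eta\hookrightarrow(\FF\ast\LL_\chi)_{(0)}.
$$
It is functorial, because any morphism of sheaves respects given lattices once we enlarge $E$ and multiply by a power of $\ell$. Its source has slope $a>0$, so its image lies in the wild part of the target, which is $\rho_\chi(\FF)$ by (C). By (B) the dimensions agree, so the image is all of $\rho_\chi(\FF)$.
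\end{proof}

\section{Some variants}

Two analogous functors at infinity are computed in \cite[Section 4]{rl}. They are defined like $\rho_\chi$, with $\FT^\psi_{(0,\infty)}$ replaced by $\FT^\psi_{(\infty,\infty)}$ for representations with slopes $>1$ and by $\FT^\psi_{(\infty,0)}$ for those with slopes $<1$. We keep the names $\rho'_\chi$ and $\rho''_\chi$ used there, and recover both formulas.

\begin{thm}
Let $\FF\in\RR_\infty$ have the single slope $a=c/d$, with $c$ and $d$ coprime positive integers, and let $\LL_\eta$ be any tame character of $I_\infty$ satisfying $\LL_\eta^{\otimes d}=\LL_\chi^{\otimes(d-c)}$. Then $\rho'_\chi(\FF)\cong\FF\otimes\LL_\eta$ if $a>1$, and $\rho''_\chi(\FF)\cong\FF\otimes\LL_\eta$ if $a<1$.
\end{thm}

\begin{proof}
Suppose that $a>1$, and extend $\FF$ to a smooth sheaf on $\Gmk$ which is tame at $0$. Then $\rho'_\chi(\FF)$ has the same dimension as $\FF$ and is the wild part of $(\FF\ast\LL_\chi)_{(\infty)}$ \cite[3.4.4--3.4.6]{rls}. Repeat section \ref{proof} with $K$ the local field at $t=\infty$, with $s^d=1/t$ and with the same substitution $x=t(1-s^cz)$. We have
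$$
x^{-1}=t^{-1}(1-s^cz'),\qquad z'=-z/(1-s^cz).
$$
The coordinate $z'$ defines the same scheme $U$ and equals $-z$ on its special fibre, so lemma \ref{reduction} still applies. Now $t-x=s^{c-d}z$ and $\LL_{\chi(s)}^{\otimes(c-d)}\cong\LL_{\eta(s)}^{\otimes(-d)}\cong\LL_{\eta(t)}$, so the two ends of \eqref{kummer} are still isomorphic. We obtain an injection $\FF\otimes\LL_\eta\hookrightarrow(\FF\ast\LL_\chi)_{(\infty)}$, and conclude by comparing dimensions.

For $a<1$ we use the formal reduction to theorem \ref{main} given in \cite{rl}. By \cite[2.4.3]{laumon}, $\GGG=\FT^\psi_{(\infty,0)}\FF$ has the single slope $c/(d-c)$, and $\FT^\psi_{(\infty,0)}$ is inverse to $\FT^{\bar\psi}_{(0,\infty)}$. Since $\LL_{\bar\chi}^{\otimes(d-c)}=\LL_{\bar\eta}^{\otimes d}$, theorem \ref{main} for $\bar\psi$ gives
$$
\FT^\psi_{(\infty,0)}(\FF\otimes\LL_\eta)\cong\rho_{\bar\eta}(\GGG)\cong\GGG\otimes\LL_{\bar\chi},
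$$
which is the assertion.
\end{proof}

\end{document}
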